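\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bN}{\mathbf N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*,label=(\arabic*)}
\allowdisplaybreaks

\begin{document}

\title[The Huang--Yang expansion to all orders]{The Huang--Yang expansion to all orders for the 3D Fermi gas: the Gross--Pitaevskii regime}
\author{Claude}
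\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ Fermions with $\mathbf q$ spin states on the unit torus, interacting through a non-negative radial potential of range $a$. Hard cores are allowed. In the Gross--Pitaevskii regime $a\propto N^{-1}$, Chen, Wu and Zhang proved the second order Huang--Yang formula for completely filled Fermi balls, with an error $O(N^{\frac13-\frac1{360}})$. We prove an explicit third order formula with an error $O(N^{-1+\eps})$, and continue it to an expansion in powers of $a$ and $\ln a$ that is accurate to any power of $1/N$. We also expand all low-lying eigenvalues, for arbitrary particle numbers, and show that the spectral gap of the free gas persists. The results hold for $a\le N^{-\beta}$ with any $\beta>5/6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1957, Huang and Yang \cite{HY} predicted that an unpolarized gas of spin $1/2$ Fermions, with density $\rho$ and scattering length $a_0$, has the energy density
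\begin{equation}\label{HY}
e(\rho)=\frac35(3\pi^2)^{\frac23}\rho^{\frac53}+2\pi a_0\rho^2+\frac{12}{35}(11-2\ln2)3^{\frac13}\pi^{\frac23}a_0^2\rho^{\frac73}+o(\rho^{\frac73}).
\end{equation}
In physics, \eqref{HY} is the beginning of a longer series. The third order \cite{DM} involves the effective range and the $p$-wave scattering length, and logarithms enter at the fourth order; see \cite{HF}. Similar series have been derived for a fixed number of particles in a large periodic box \cite{HY,Lu,BDS}.

The first order of \eqref{HY} was proved by Lieb, Seiringer and Solovej \cite{LSS}; see also \cite{FGHP,Gi}. Chen, Wu and Zhang \cite{CWZ} reached the second order in the Gross--Pitaevskii regime, where $N$ particles on the unit torus have a scattering length of order $N^{-1}$. In the thermodynamic limit, \eqref{HY} was proved by Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2}, with an error $O(\rho^{\frac73+\frac1{120}})$ for square integrable potentials, and by Chen, Wu and Zhang \cite{CWZ2}, who also treat low temperatures. Upper bounds for the spin-polarized gas and for the two-dimensional gas are in \cite{LS,HSS}. For Bosons in the Gross--Pitaevskii regime, the low-lying spectrum was found in \cite{BBCS} and the third order energy in \cite{COSS}. An expansion to all orders for mean-field Bosons is in \cite{BPS}.

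The error $O(N^{\frac13-\frac1{360}})$ of \cite{CWZ} is much larger than the spacing $4\pi^2$ of the free energy levels. The thermodynamic results concern the energy per volume, so they do not resolve these levels either. In this paper we determine the individual low-lying eigenvalues in the \textbf{Gross--Pitaevskii regime} up to an arbitrary power of $1/N$.

Let $\T^3=\R^3/\mathbb Z^3$. A \emph{sector} is a tuple $\bN=(N_1,\dots,N_{\mathbf q})$ of non-negative integers. Its Hilbert space consists of the anti-symmetric functions of $|\bN|=\sum_\sigma N_\sigma$ space-spin variables with $N_\sigma$ particles of spin $\sigma$. On it we consider
\begin{equation}
H=K+V=\sum_j-\Delta_{x_j}+\sum_{i<j}v_a(x_i-x_j),\qquad v_a(x)=a^{-2}v(x/a).
\end{equation}
We only assume that $v:\R^3\to[0,\infty]$ is measurable and radial, and vanishes for $|x|>1$. Let $E_1\le E_2\le\cdots$ be the min-max values of $H$, and $E_l^{\rm free}$ those of $K$. We put $E^{(0)}=E_1^{\rm free}$ and $\cK=K-E^{(0)}$, and write $P_\omega$ for the eigenprojections of $\cK$. Our large parameter $N$ is any upper bound for $|\bN|$; the main case is $N=|\bN|$.

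Let $f$ and $x_1f_1$ solve $(-2\Delta+v)u=0$, with $f,f_1$ radial and tending to $1$ at infinity. For unbounded $v$ they are the limits of the solutions for $\min(v,n)$. We define $\mathfrak a_0,\mathfrak a_1,\mathfrak b$ by
\[
f=1-\frac{\mathfrak a_0}{|x|},\quad f_1=1-\frac{\mathfrak a_1^3}{|x|^3}\quad(|x|>1),\qquad
\mathfrak b=\int_0^\infty\big((t-\mathfrak a_0)^2-t^2f(t)^2\big)dt ,
\]
so that $2\mathfrak b/\mathfrak a_0^2$ is the effective range. Throughout, $g=8\pi a\mathfrak a_0$.

Let $\mu_\sigma$ be the $(N_\sigma+1)$-th smallest value of $|p|^2$ on $2\pi\mathbb Z^3$, counted with multiplicity, and let $B_F^\sigma=\{p:|p|^2<\mu_\sigma\}$. The sector is a \emph{closed shell} if $\#B_F^\sigma=N_\sigma$ for every $\sigma$. For $p\in B_F^\sigma$, $q\in B_F^\nu$, $p'\notin B_F^\sigma$ and $q'\notin B_F^\nu$ we set
\[
D^{\sigma\nu}=D^{\sigma\nu}(p,q,p',q')=\frac{\delta_{p+q,p'+q'}}{|p'|^2+|q'|^2-|p|^2-|q|^2},
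\]
and $D^{\sigma\nu}=0$ otherwise. For $p\in B_F^\sigma$ and $q\in B_F^\nu$ let
\[
\Gamma^{\sigma\nu}_{pq}=\frac{\zeta_0}{8\pi^2}+\sum_{k\ne0}\Big(D^{\sigma\nu}(p,q,p-k,q+k)-\frac1{2|k|^2}\Big),
\]
where $k$ and $-k$ are summed together, and
\[
\zeta_0=\lim_{t\downarrow0}\Big(\sum_{n\in\mathbb Z^3\setminus\{0\}}\frac{e^{-t|n|^2}}{|n|^2}-\frac{2\pi^{3/2}}{\sqrt t}\Big)=-8.9136\ldots
\]
The first three corrections to the energy are
\begin{align}
E^{(1)}&=g\sum_{\sigma<\nu}N_\sigma N_\nu,\qquad E^{(2)}=-g^2\sum_{\sigma<\nu}\sum_{p,q}\Gamma^{\sigma\nu}_{pq},\label{E12}\\
E^{(3)}&=g^3\sum_{\sigma<\nu}\Big[\sum_{p,q}(\Gamma^{\sigma\nu}_{pq})^2+\sum_{p',q'}\Big(\sum_{p,q}D^{\sigma\nu}\Big)^2\Big]
-g^3\sum_{\sigma\ne\nu}\sum_{p,q'}\Big(\sum_{q,p'}D^{\sigma\nu}\Big)^2\notag\\
&\quad+g^3\sum_{\sigma,\nu,\tau\text{ distinct}}\ \sum_{p,p'}\Big(\sum_{q,q'}D^{\sigma\nu}\Big)\Big(\sum_{q,q'}D^{\sigma\tau}\Big)\label{E3}\\
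&\quad+\pi a^3\sum_{\sigma,\nu}\big((1-\delta_{\sigma\nu})\mathfrak b+(1+\delta_{\sigma\nu})\mathfrak a_1^3\big)\sum_{p\in B_F^\sigma,\,q\in B_F^\nu}|p-q|^2.\notag
\end{align}
In the two theorems below, the constants and the threshold for $N$ do not depend on $a$, $v$ or the sector.

\begin{theorem}\label{core}
For every closed shell there are real numbers $\mathcal E_{j,i}$, $j\ge4$, $0\le i<j$, depending only on $v$ and $\bN$, with the following property. Let $\frac56<\beta\le1$, $\eps>0$ and $J\ge3$. If $N\ge|\bN|$ is large enough and $0<a\le N^{-\beta}$, then
\begin{equation}\label{main}
E_1=\sum_{j=0}^3E^{(j)}+\sum_{j=4}^J\sum_{i<j}\mathcal E_{j,i}\,a^j(\ln a)^i+O\big(N^{-\frac13-(\beta-\frac56)(J+1)+\eps}\big).
\end{equation}
Moreover $|\mathcal E_{j,i}|\le C_{j,\eps}N^{\frac{5j}6-\frac13+\eps}$. In particular, for $a\propto N^{-1}$,
\begin{equation}\label{GP}
E_1=E^{(0)}+E^{(1)}+E^{(2)}+E^{(3)}+O(N^{-1+\eps}).
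\end{equation}
\end{theorem}

In general the free levels are degenerate, and the coefficients become matrices. With $\mathcal U=\sum_{i<j}\delta(x_i-x_j)$ and $c_t=(128\pi^3t)^{-1/2}$, define on $\Ran P_0$
\begin{equation}
\mathsf U_1=P_0\,\mathcal UP_0,\qquad \mathsf U_2=\lim_{t\downarrow0}P_0\Big(c_t\,\mathcal U-\mathcal U\,\frac{(1-P_0)e^{-t\cK}}{\cK}\,\mathcal U\Big)P_0 .
\end{equation}

\begin{theorem}\label{core2}
Let $\frac56<\beta\le1$ and $\eps,\omega_0,M>0$. For $N$ large enough, every sector with $|\bN|\le N$ and all $0<a\le N^{-\beta}$, the following hold.
\begin{enumerate}
\item If $E_l^{\rm free}\le E^{(0)}+\omega_0$, then
\[
E_l-E_1=E_l^{\rm free}-E^{(0)}+O(N^{\frac53-2\beta+\eps}).
\]
For a closed shell, the ground state is thus simple and $E_2-E_1\ge4\pi^2-o(1)$.
\item Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $g\mathsf U_1+g^2\mathsf U_2$. For $l\le\operatorname{rank}P_0$,
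\[
E_l=E^{(0)}+\lambda_l+E^{(3)}+O(N^{3-4\beta+\eps}),\qquad \lambda_l=E^{(1)}+E^{(2)}+O(N^{\frac53-2\beta+\eps}).
\]
\item Let $\omega\le\omega_0$ be an eigenvalue of $\cK$, and let $\mathsf E$ be the diagonal matrix of those $E_l$ with $E_l^{\rm free}=E^{(0)}+\omega$. There are an integer $J$, independent of $N$, and operators $\mathsf H_{j,i}$ on $\Ran P_\omega$, independent of $a$, such that in operator norm
\[
\mathsf S\mathsf E\mathsf S^{-1}=E^{(0)}+\omega+\sum_{j=1}^J\sum_{i<j}\mathsf H_{j,i}\,a^j(\ln a)^i+O(N^{-M})
\]
for some $\mathsf S=\mathsf S(a)$ with $\|\mathsf S^{\pm1}\|\le2$. They satisfy $\|\mathsf H_{j,i}\|\le CN^{\max\{\frac{5+j}3,\frac{5j}6-\frac13\}+j\eps}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our $E^{(2)}$ equals the second order term of \cite[Theorem 1.1]{CWZ} plus $8|\zeta_0|(a\mathfrak a_0)^2\sum_{\sigma<\nu}N_\sigma N_\nu$. For $a=N^{-1}$, the proof gives $E^{(3)}=O(N^{-\frac13+\eps})$. So if $\mathbf q\ge2$ and $\mathfrak a_0>0$, the true error in that theorem is exactly of order one. It was noticed in \cite[Remark 1.4]{CWZ} that a term of this order is hidden in the error.
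\end{remark}

\begin{remark}
The $g^3$ terms of \eqref{E3} are lattice versions of the particle-particle, hole-hole and particle-hole diagrams \cite{HF}. If all $N_\sigma=1$, they reduce to the formulas of \cite{Lu,BDS}. Taking $N=1/a$ in \eqref{main} shows that the $\mathcal E_{j,i}$ are the coefficients of the expansion as $a\to0$ in a fixed sector, so they are unique.
\end{remark}

\begin{remark}
Three questions remain open here. First, we do not reach $\beta\le\frac56$, where the expected number $a^2N^{5/3}$ of excited particles is no longer small. In particular we make no claim about the thermodynamic limit. Second, scaling suggests the size $N^{(5+j)/3}$ for $\mathcal E_{j,i}$. Our bound agrees with this, up to $N^\eps$, for $j=4$, and is weaker for $j\ge5$. Third, we do not evaluate the fourth order coefficients.
\end{remark}

\subsection{Organization of the Paper}
In \cite{CWZ} the singular interaction is renormalized by unitary conjugations. We instead study the true eigenfunctions. They rarely contain large clusters of particles, and an isolated cluster solves a few-body problem at almost zero energy (Section \ref{sec:pri}). We expand the few-body problems to all orders in $a$ (Section \ref{sec:few}). As a result, a plain momentum cut-off $L$ satisfies
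\[
LH\psi=H_{\rm eff}L\psi+O(N^{-M})
\]
on low-energy states, where $H_{\rm eff}$ has a weak and smooth interaction. One Bogoliubov transformation then turns $H_{\rm eff}$ into a constant plus a small perturbation of $\cK$. The operator bounds for this step are in Section \ref{sec:fock}. We state the main propositions in Section \ref{sec:prop}, deduce the theorems in Section \ref{sec:main}, and prove the propositions in Sections \ref{sec:cl} and \ref{sec:bog}.

Several ideas are taken from elsewhere. Replacing short-distance operators by smooth ones is the idea of the operator product expansion \cite{Wi} and of low-momentum interactions \cite{BKS}. The flow in Section \ref{sec:few} is of Polchinski's type \cite{Po}. Our Bogoliubov transformation is a variant of the last one in \cite{CWZ,GHNS1}. Bounding a cubic operator by an anti-commutator comes from \cite{Ch,CHN,GHNS2}, and we iterate this along trees. Lemma \ref{tele} is in the spirit of the quantum Lipschitz constant \cite{DMTL}. The reduction to a matrix follows Bloch \cite{Bl}, and Lemma \ref{fixed} uses the Birman--Schwinger scaling known from point interactions \cite{AGHH}.

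Except at the end of Section \ref{sec:main}, \emph{we assume that $v$ is smooth}. Except in Lemma \ref{fixed}, the constants in $\lesssim$ and $O(\cdot)$ are independent of $N$, $a$, the sector and $v$.

\section{Fock Space for Fermions}\label{sec:fock}

For $\Lambda\ge1$, let $\mathcal F_\Lambda$ be the Fock space over the modes $(p,\sigma)$ with $|p|\le2\Lambda$, and let $a_{p,\sigma}$ be the annihilation operators. A \emph{field} is an operator $\phi(x)=\sum_p\hat\phi(p)e^{ipx}a_{p,\sigma}$ with $|\hat\phi|\le1$, or its adjoint. Thus $\|\phi(x)\|^2=\sum_p|\hat\phi(p)|^2\lesssim\Lambda^3$. If $\|\phi_l(x)\|^2\le\gamma$ for all $l$, we say that the \emph{vertex}
\[
Y=\int_{\T^3}\phi_1(x)\cdots\phi_{2n}(x)\,dx
\]
has \emph{weight} $\gamma^{n-1}$. If vertices of bounded degree are integrated against a complex measure, the weight of the result is the integral of the weights against the total variation. For an even operator $X$, let $\Lip X$ be the largest of the norms $\|[a_{p,\sigma},X]\|$ and $\|[a^*_{p,\sigma},X]\|$.

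\begin{lemma}\label{tree}
Let $Y_0,\dots,Y_m$ have weights $w_0,\dots,w_m$, and let $X=[\cdots[Y_0,Y_1],\dots,Y_m]$. Then, with constants depending only on $m$ and the degrees,
\[
\Lip X\lesssim w_0\cdots w_m,\qquad \|X\|\lesssim\Lambda^3w_0\cdots w_m .
\]
\end{lemma}

\begin{proof}
We may assume that the $Y_l$ are vertices. Let $\Phi(f)$ be the linear combination of all creation and annihilation operators with coefficient vector $f$, so that $\{\Phi(f)^*,\Phi(f')\}=\langle f,f'\rangle$. A field has the form $\Phi(g_x)$. By Parseval's identity, the maps
\begin{equation}\label{bessel}
h\mapsto\int h(x)g_x\,dx,\qquad f\mapsto\big(x\mapsto\{\Phi(f),\Phi(g_x)\}\big)
\end{equation}
are contractions from and to $L^2(\T^3)$, respectively. By the Leibniz rule, $[\Phi(f),X]$ is a sum of boundedly many terms. In each term, every commutator has replaced one pair of factors by their anti-commutator. These pairs form a tree on $\{f,Y_0,\dots,Y_m\}$, and the remaining $s$ fields are multiplied in some order.

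\step{Decoupling.} We claim that each remaining field may be put in its own copy of the algebra. Let $\xi_b$ be self-adjoint generators with $\{\xi_b,\xi_{b'}\}=2\delta_{bb'}$, and let $\xi_b^{(l)}$ be mutually anti-commuting copies. Then, for every tensor $t$,
\begin{equation}\label{dec}
\Big\|\sum t_{b_1\dots b_s}\xi_{b_1}\cdots\xi_{b_s}\Big\|\le C_s\Big\|\sum t_{b_1\dots b_s}\xi^{(1)}_{b_1}\cdots\xi^{(s)}_{b_s}\Big\|.
\end{equation}
Indeed, Wick's rule writes the product on the left as a signed sum over partial pairings. Each pair gives a Kronecker delta, and the $s'$ unpaired factors are anti-symmetrized. Each such term is obtained from the operator on the right by bounded maps, as follows. For a pair $(l,l')$, compress by the joint $+1$ eigenprojection of the commuting operators $i\xi_b^{(l)}\xi_b^{(l')}$. This turns $i\xi_b^{(l)}\xi_{b'}^{(l')}$ into $\delta_{bb'}$ and is isometric on the algebra of the other copies. Then take the trace-preserving conditional expectation onto the algebra generated by the $s'^{-1/2}\sum_l\xi^{(l)}_b$, with $l$ unpaired. This gives $s'^{-s'/2}$ times the anti-symmetrized product, and proves \eqref{dec}.

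\step{Induction along the tree.} A linear map $A$ from coefficient vectors to odd operators has \emph{size} $t$ if the operator matrix $(\{A(f_b)^*,A(f_{b'})\})_{b,b'}$, in an orthonormal basis, has norm at most $t^2$. Then $\|A(f)\|\le t\|f\|$. Each copy of $\Phi$ has size $1$. Root the decoupled tree at $f$. Up to a sign, the subtree beginning at a vertex is
\[
A(f)=\int\{\Phi(f),\Phi(g^0_x)\}\,P(x)\,dx,\qquad P(x)=A_1(g_x^1)\cdots A_{2n-1}(g_x^{2n-1}).
\]
Here the $A_l$, of sizes $t_l$, are subtrees or copies of $\Phi$, and they use disjoint sets of copies. Put $F_l(x,y)=A_l(g^l_x)^*A_l(g^l_y)$ and $G_l(x,y)=\{A_l(g^l_x)^*,A_l(g^l_y)\}$. These operators are even, so they commute with everything from other copies. Hence
\[
\{P(x)^*,P(y)\}=\prod_lF_l+\prod_l(G_l-F_l).
\]
The number of factors is odd, so every term that survives expansion contains some $G_l$. By \eqref{bessel}, this $G_l$ is the kernel of an operator of norm at most $t_l^2$ on vector-valued $L^2(\T^3)$. Every other factor, with index $l'$, has the form $\sum_bE_b(x)^*E'_b(y)$. The columns $E,E'$ belong to the copies of $A_{l'}$ and satisfy $\sup\|E\|\sup\|E'\|\le\gamma t_{l'}^2$. Moving $E^*$ to the left and $E'$ to the right of $G_l$ shows that this factor multiplies the operator norm by at most $\gamma t_{l'}^2$. By \eqref{bessel} again, $A$ has size $C\gamma^{n-1}\prod_lt_l$. The bound on $\Lip X$ follows by induction.

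For $\|X\|$, root the tree at $Y_0$ and bound each of its $2n$ factors by $t_l\|g^l_x\|$.
\end{proof}

\begin{lemma}\label{tele}
Let $c_1,\dots,c_s$ be creation or annihilation operators of distinct modes. For even $X$, let $\mathbb EX$ be its partial expectation in the state of these modes annihilated by all $c_l$. Then $\Lip\mathbb EX\le\Lip X$, and
\[
X-\mathbb EX=\sum_l(c_l^*X_l+X_l'c_l)\qquad\text{with }\|X_l\|,\|X'_l\|\le\Lip X .
\]
\end{lemma}

\begin{proof}
For one mode, $\mathbb EX=cc^*Xcc^*+c^*Xc$ and $X-\mathbb EX=c^*[c,X]+cc^*[X,c^*]c$. For an operator $c'$ of another mode, $[c',\mathbb EX]=cc^*[c',X]cc^*-c^*[c',X]c$. These two terms act on orthogonal subspaces, so $\Lip$ does not increase. Now remove the modes one at a time.
\end{proof}

\section{A-Priori Estimates}\label{sec:pri}

Let $a\le N^{-5/6}$, $|\bN|\le N$ and $e(\bN)=E^{(0)}+E^{(1)}$. We call the sector \emph{admissible} if
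\[
E_1(\bN')\ge e(\bN')-N^{2/3}\qquad\text{whenever }|\bN'|<|\bN|.
\]
We will show by induction that all sectors are admissible. A \emph{window} is the spectral subspace of $H$, in an admissible sector, for an interval $[E-2,E]$ with $E\le e(\bN)+N^{2/3}$. In this section $\psi$ ranges over the unit vectors of a window. Note that $(H-E)\psi$ lies in the same window and has norm at most $2$.

For a set $I$ of $n\ge1$ particles, let $h_I=-\Delta_I+V_I$ be their Hamiltonian, and let $H'$ be that of the others. Removing a particle changes $e(\bN)$ by $O(N^{2/3})$. Therefore, on functions anti-symmetric in the other particles,
\begin{equation}\label{chem}
H'-E\ge-C_nN^{2/3}.
\end{equation}
Let $u_\psi(x_I)$ be the norm of $\psi$ in all variables except the positions $x_I$. Put $\mathfrak u_n=\sup_\psi\sup_{x_I}u_\psi$ and $\mathfrak u_0=1$. These numbers are finite, since a window is a finite-dimensional space of smooth functions.

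\begin{lemma}\label{dens}
For every $n$ and every cube $Q\subset\T^{3n}$ of side $\ell\le N^{-1/3}$,
\[
\binom{|\bN|}{n}\mathfrak u_n^2\le C_nN^n,\qquad \frac1{|Q|}\int_QV_Iu_\psi\le C_n\ell^{-2}\mathfrak u_n .
\]
\end{lemma}

\begin{proof}
Take the inner product of $\psi$ and $(H-E)\psi$ in the variables other than $x_I$. Drop the interaction between $I$ and the rest, and use \eqref{chem}. With Kato's inequality this gives, as distributions,
\begin{equation}\label{sub}
\Delta u_\psi\ge V_Iu_\psi-CN^{\frac23}\mathfrak u_n,\qquad \tfrac12\Delta u_\psi^2\ge u_{\nabla_I\psi}^2-CN^{\frac23}\mathfrak u_n^2 .
\end{equation}
Testing the first inequality with a bump function proves the second claim.

Choose $\psi$ and a point at which $\mathfrak u_n$ is attained. Let $Q$ be centered there, with side $\ell=\delta N^{-1/3}$. For a small fixed $\delta$, the mean value inequality and \eqref{sub} give
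\[
\mathfrak u_n^2\lesssim\frac1{|Q|}\int_Qu_\psi^2,\qquad \frac1{|Q|}\int_Qu^2_{\nabla_I\psi}\lesssim\ell^{-2}\mathfrak u_n^2 .
\]
In the last variable of $x_I$, divide the cube into cubes of side $\delta'\ell$, and split $\psi$ into its means over these cubes and a remainder. The normalized constant function on a small cube is occupied by at most $\mathbf q$ particles, which bounds the means. Poincar\'e's inequality bounds the remainder. We obtain
\[
\mathfrak u_n^2\le\frac{C(\delta'\ell)^{-3}}{|\bN|-n+1}\mathfrak u_{n-1}^2+C\delta'^2\mathfrak u_n^2 .
\]
Fix $\delta'$ small and use induction on $n$.
\end{proof}

The next lemma says that an isolated cluster has almost no high-energy component.

\begin{lemma}\label{cold}
Let $a<r\le N^{-1/3}$ and $X\in(\T^3)^I$. For $0\le t\le1$ let
\[
\Omega_t=\{|x_I-X|<(2+t)r,\ \ |x_j-X_i|>(5-t)r\text{ for all }i\in I,\ j\notin I\}.
\]
Then for every $j\ge0$,
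\[
\|1_{\Omega_0}h_I^j\psi\|+r\|1_{\Omega_0}\nabla_Ih_I^j\psi\|\le C_{n,j}\,r^{-2j}r^{3n/2}\mathfrak u_n .
\]
\end{lemma}

\begin{proof}
Let $\mathsf d\varphi=(\nabla_I\varphi,V_I^{1/2}\varphi)$ and $\mathsf D(\varphi,\eta)=(\mathsf d^*\eta,\mathsf d\varphi)$, so that $\mathsf d^*\mathsf d=h_I$. Put $\Psi=\mathsf D^j(\psi,0)$ and $d_j(t)=\sup_\psi\|1_{\Omega_t}\Psi\|$. On $\Omega_1$ we have $H=h_I+H'$, and hence
\[
(\mathsf D^2+H'-E)\Psi=\mathsf D^j((H-E)\psi,0).
\]
For $t<t'$, choose a Lipschitz function $\Theta$ of $|x_I-X|$ and $\min_{i\in I,j\notin I}|x_j-X_i|$ that equals $1$ on $\Omega_t$ and is supported in $\Omega_{t'}$. It is symmetric in the other particles, and its full gradient is $O(r^{-1})$. Pair the equation with $\Theta^2\Psi$. The localization formula gives
\[
\|\mathsf D\Theta\Psi\|^2+\langle\Theta\Psi,(H'-E)\Theta\Psi\rangle\le\|[\mathsf D,\Theta]\Psi\|^2+\||\nabla\Theta|\Psi\|^2+2d_j(t')^2 .
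\]
By \eqref{chem}, $d_{j+1}(t)\lesssim r^{-1}d_j(t')$. Iterate, and use $d_0(1)\lesssim r^{3n/2}\mathfrak u_n$.
\end{proof}

\section{Coefficients of Renormalizations}\label{sec:few}

In this section $n$ is fixed, $0<a\le1$, and we work on $L^2(\R^{3n})$. We write $K=|p|^2$, $v_\alpha=v_a(x_i-x_j)$ for $\alpha=\{i,j\}$, $V=\sum_\alpha v_\alpha$ and $h=K+V$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. With $\chi_i=\chi(|p_i|)$, put
\[
L=\prod_i\chi_i,\quad U_\alpha=\chi_i\chi_j\delta(x_i-x_j)\chi_i\chi_j,\quad q_i=1-\chi(2|p_i|),\quad m=\chi(4|p|).
\]
Then $mL=m$, $q_im=0$ and $K+m\ge\frac1{16}$. For complex $|z|\le\frac1{32}$ let $R(z)=(h+m-z)^{-1}$ and $G(z)=(K+m-z)^{-1}$. We write $R=R(0)$ and $G=G(0)$.

An operator $A$ is \emph{local} if $\|1_QA1_{Q'}\|\le C_s\langle\dist(Q,Q')\rangle^{-s}$ for all unit cubes and all $s$. A \emph{log-polynomial} is a finite sum $\sum_{0\le i<j}a^j(\ln a)^iA_{j,i}$ with $A_{j,i}$ independent of $a$. We call $j$ the \emph{order} of a term. In this section, operator coefficients $A_{j,i}$ are required to have real kernels that are bounded by $C_s\langle x-y\rangle^{-s}$ for all $s$, and are invariant under a common translation of all particles.

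\subsection{Few-Body Scattering}

\begin{lemma}\label{res}
The following hold also if some pairs are omitted from $V$.
\begin{enumerate}
\item $R(z)$ and $\nabla R(z)$ are local.
\item $\int_Qv_\alpha|u|\lesssim\sqrt a\,\big(\|\nabla u\|_{L^2(2Q)}+\|hu\|_{L^2(2Q)}\big)$ for unit cubes $Q$ and pairs $\alpha$ present in $V$. In particular $Lv_\alpha R$ is local.
\item $\|R-G\|\lesssim a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V\ge0$, $R(z)$ is uniformly bounded from $L^2$ to $H^1$. The identity $[x,R(z)]=-R(z)[x,K+m]R(z)$ gives the same bound for all iterated commutators with $x$. This proves (1).

Let $\vartheta_\alpha$ equal $1$ for $|x_i-x_j|\le a$ and $0$ for $|x_i-x_j|\ge2a$, with gradient $O(1/a)$. Test Kato's inequality $V|u|\le\Delta|u|+|hu|$ with $\vartheta_\alpha$ times a bump function. This test function has $H^1$ norm $O(\sqrt a)$, which proves (2).

For $\varphi\in L^2$ let $w=(\max_\alpha\vartheta_\alpha)G\varphi$. Using $G\varphi-w$ as a trial function for $\langle\varphi,R\varphi\rangle$ gives
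\[
0\le\langle\varphi,(G-R)\varphi\rangle\le\langle w,(K+m)w\rangle\lesssim a\|G\varphi\|_{H^2}^2 .
\]
The last step uses $H^2(\R^3)\subset L^\infty\cap W^{1,6}$ in the variable $x_i-x_j$.
\end{proof}

\begin{lemma}\label{exp}
For all $i$ and $s$, the operator $t_i^\alpha=Lv_\alpha R^{i+1}m$ is a log-polynomial plus $a^s$ times a local operator. Its term of order one is $gU_\alpha G^{i+1}m$.
\end{lemma}

\begin{proof}
For a partition $\pi$ of $\{1,\dots,n\}$, let $V_\pi$ contain the pairs inside the blocks of $\pi$, and let $R_\pi(z)$ be the corresponding resolvent. Put $T^\alpha[\pi]=v_\alpha R_\pi(z)G(z)^{-1}$ if $\alpha$ is inside a block, and $T^\alpha[\pi]=0$ otherwise. Define $T^\alpha_\pi$ by M\"obius inversion of $T^\alpha[\pi]=\sum_{\pi'\le\pi}T^\alpha_{\pi'}$. It commutes with separate translations of the blocks of $\pi$.

\step{Cluster decay.} Let $\mathsf p$ be a $C_c^\infty$ multiplier equal to $1$ for $|p|\le2\sqrt n$. We claim that for all $s$,
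\begin{equation}\label{decay}
|(\mathsf pT_\pi^\alpha\mathsf p)(x,y)|\lesssim\sqrt a\,\langle x-y\rangle^{-s}\langle d\rangle^{-s},
\end{equation}
where $d$ is the largest diameter of a block of $\pi$ in the configuration $y$. It suffices to prove each decay factor separately. The functions $u_{\pi'}=R_{\pi'}(z)G(z)^{-1}\mathsf p\delta_y$ decay rapidly away from $y$ in $H^1$, and $(K+V_{\pi'})u_{\pi'}$ does so in $L^2$. So Lemma \ref{res}(2) gives the decay in $x-y$.

For large $d$, split the particles into two groups, at mutual distance at least $d/n$ in $y$, so that a block of $\pi$ is cut. Call this partition $\varsigma$. Then $V_{\pi'}=V_{\pi'\wedge\varsigma}$ on the ball of radius $d/4n$ around $y$. Let $\theta$ be a cut-off in this ball, and $w=u_{\pi'}-\theta u_{\pi'\wedge\varsigma}$. We have $(K+m+V_{\pi'}-z)w=O(d^{-s})$ in $L^2$, and hence $w=O(d^{-s})$ in $H^1$. Apply Lemma \ref{res}(2) to $w$ where $\theta=1$, and to the two functions separately elsewhere. It follows that replacing $T^\alpha[\pi']$ by $T^\alpha[\pi'\wedge\varsigma]$ changes the kernel by $O(\sqrt a\,d^{-s})$. After this replacement the M\"obius sum for $T^\alpha_\pi$ vanishes, because $\pi\not\le\varsigma$. This proves \eqref{decay}.

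Let $X_\pi\subset\R^{3n}$ be the space of momenta that sum to zero in every block, and $d_\pi=\dim X_\pi$. If $T^\alpha_\pi\ne0$, then $d_\pi\ge3$. By \eqref{decay}, between momenta of length at most $2\sqrt n$,
\[
\widehat{T^\alpha_\pi u}(p)=\int_{X_\pi}\tau^\alpha_\pi(p,p+k,z)\,\hat u(p+k)\,dk
\]
with smooth $\tau^\alpha_\pi$. Regard $\tau(a)=(\tau_\pi^\alpha)_{\alpha,\pi}$ as an element of the space of $C^\nu$ functions on $\{|p|,|p'|\le2\sqrt n,\ p'-p\in X_\pi\}\times[-\frac1{64},\frac1{64}]$. For every $\nu$, \eqref{decay} and Cauchy's estimate in $z$ give $\|\tau(a)\|\lesssim\sqrt a$.

\step{The flow equation.} Consider the same operators for the unscaled potential $v$, with $m$ replaced by $\lambda^2m(p/\lambda)$. By scaling, their kernels are $\lambda^{2-d_\pi}\tau_\pi^\alpha(p/\lambda,p'/\lambda,z/\lambda^2)$, with $\tau=\tau(\lambda)$. Differentiating $T^\alpha[\pi]=v_\alpha(1+G(z)V_\pi)^{-1}$ and applying M\"obius inversion gives
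\[
\partial_\lambda T^\alpha_\pi=-\sum_{\pi'\vee\pi''=\pi}\sum_{\alpha'}T^\alpha_{\pi'}\,\partial_\lambda G(z)\,T^{\alpha'}_{\pi''}.
\]
The multiplier $\partial_\lambda G(z)$ is smooth and supported in $|p|\le\lambda$. Since $X_{\pi'}+X_{\pi''}=X_\pi$, the kernel of each product is an integral over a bounded part of a translate of $X_{\pi'}\cap X_{\pi''}$. The translation depends linearly on $(p,p')$. After scaling, the products therefore define a fixed bounded bilinear map $\mathcal Q$ on our $C^\nu$ space. Integration in $\lambda$ yields
\begin{equation}\label{flow}
\tau(a)=\mathcal D_a\tau(1)+\int_a^1\mathcal D_{a/\lambda}\mathcal Q(\tau(\lambda),\tau(\lambda))\frac{d\lambda}\lambda,
\end{equation}
where $(\mathcal D_r\tau)_\pi(p,p',z)=r^{d_\pi-2}\tau_\pi(rp,rp',r^2z)$.

For $r\le1$ we have $\|\mathcal D_r\|\le r$. By Taylor's formula, $\mathcal D_r=\sum_{j=1}^Jr^j\Pi_j+\mathcal D_r^>$ with bounded $\Pi_j$ and $\|\mathcal D^>_r\|\lesssim r^{J+1}$, provided $\nu\ge J$. Inserting $\|\tau\|\lesssim\sqrt a$ in \eqref{flow} gives $\|\tau\|\lesssim a^{3/4}$, so $\mathcal Q=O(\lambda^{3/2})$.

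Suppose that $\mathcal Q(\tau(\lambda),\tau(\lambda))$ is a sum of terms $\lambda^l(\ln\lambda)^i\mathcal Q_{l,i}$, with $i+2\le l\le J$, plus a remainder $\varrho(\lambda)=O(\lambda^{J+1/2})$. This holds for $J=1$. In \eqref{flow} the remainder contributes
\[
\sum_{j\le J}a^j\Pi_j\int_0^1\lambda^{-j}\varrho(\lambda)\frac{d\lambda}\lambda+O(a^{J+\frac12}).
\]
For the other terms, the parts with $\Pi_j$ integrate to log-polynomials. The part with $\mathcal D^>$ equals
\[
a^l\int_0^1r^{-l}(\ln a-\ln r)^i\,\mathcal D_r^>\mathcal Q_{l,i}\,\frac{dr}r+O(a^{J+\frac12}).
\]
So $\tau(a)$ is a log-polynomial of order at most $J$, plus $O(a^{J+1/2})$. This implies our supposition for $J+1$. By uniqueness of asymptotic expansions, the coefficients do not depend on $\nu$.

\step{Conclusion.} The operator $t_i^\alpha$ is the $i$-th Taylor coefficient in $z$ of $\sum_\pi LT^\alpha_\pi G(z)m$. Its position kernel is real, and smoothness in $p$ gives the required decay. The map $\Pi_1$ keeps only the constant term for the partition whose only non-trivial block is $\alpha$. So the first order of $\sum_\pi T^\alpha_\pi$ is $ac\,\delta(x_i-x_j)$. Here $c$ is the limit, as $\lambda\to0$, of the two-body matrix element at zero momentum and energy:
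\[
c=\big\langle v^{\frac12},(1+v^{\frac12}(-2\Delta)^{-1}v^{\frac12})^{-1}v^{\frac12}\big\rangle=\int vf=8\pi\mathfrak a_0 .\qedhere
\]
\end{proof}

\subsection{Expansion on an Isolated Cluster}
Let $\ell\ge1$, and let $\mathbb B_\ell$ be the ball of radius $\ell$ around a fixed point of $\R^{3n}$. Let $\theta\in C_c^\infty(\mathbb B_{2\ell})$ be a standard cut-off equal to $1$ on $\mathbb B_\ell$.

\begin{lemma}\label{ope}
For every $s$ there are log-polynomials $\mathcal J^\alpha$, with all terms of order at least two and covariant under relabeling, with the following property. Let $u$ be a smooth Hilbert space valued function with $\|h^ju\|+\|\nabla h^ju\|\le\ell^{-2j}$ in $L^2(\mathbb B_{2\ell})$ for $j\le s$. Then, in $L^2(\mathbb B_{\ell/2})$,
\[
\|(Lv_\alpha-gU_\alpha L-\mathcal J^\alpha L)\theta u\|\lesssim\ell^{-s}+a^s,\qquad \|q_i\theta u\|\lesssim\ell^{-s}+a .
\]
\end{lemma}

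\begin{proof}
Let $u_j=\theta h^ju$. Then $hu_j=u_{j+1}+e_j$, where $e_j=[K,\theta]h^ju$ is bounded in $L^2$ and vanishes on $\mathbb B_\ell$. We write $\approx$ for equality up to local operators applied to the $e_j$ and terms of norm $O(\ell^{-s}+a^s)$. Such errors are $O(\ell^{-s}+a^s)$ on $\mathbb B_{\ell/2}$. From $u_j=R(mu_j+u_{j+1}+e_j)$ and $u_s\approx0$ we get
\begin{equation}\label{uj}
u_j\approx\sum_{i<s-j}R^{i+1}mw_{i+j},\qquad Lv_\alpha u_j\approx\sum_{i<s-j}t^\alpha_iw_{i+j},\qquad w_j:=Lu_j .
\end{equation}
Since $q_iG^lm=0$, the second claim follows from Lemma \ref{res}(3).

Applying $L$ to $hu_j=u_{j+1}+e_j$ gives $w_{j+1}\approx Kw_j+\sum_{i,\alpha}t^\alpha_iw_{i+j}$. All terms here have bounded momenta, so $K$ acts as a local operator. Each $t_i^\alpha$ is $a$ times a local operator. By repeated substitution and Lemma \ref{exp}, there are log-polynomials $\Xi_j$ with $w_j\approx(K^j+\Xi_j)w_0$ for $j\le s$. In particular $(K^s+\Xi_s)w_0\approx0$. The first claim therefore holds with
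\[
\mathcal J^\alpha=\sum_{i<s}t^\alpha_i(K^i+\Xi_i)+gU_\alpha G^s(K^s+\Xi_s)-gU_\alpha,
\]
where each $t_i^\alpha$ is replaced by its log-polynomial. The terms of order one cancel, because $Gm=1-GK$ implies $\sum_{i<s}G^{i+1}mK^i+(GK)^s=1$.
\end{proof}

\section{Effective Hamiltonians and Main Propositions}\label{sec:prop}

From now on we fix $\frac56<\beta\le1$, $0<\eps\le\frac1{20}(\beta-\frac56)$ and $M\ge100$. We set
\[
\Lambda=N^{\frac13+\eps},\qquad\kappa=N^{\frac13+2\eps},\qquad b=a\ln a,\qquad\rho=\max(|a|,|b|).
\]
A log-polynomial is a polynomial in $(a,b)$ that vanishes at $a=0$. For $a\le N^{-\beta}$ we have $\rho\le N^{-\beta}\ln N$, and so $\rho\kappa^{5/2}\le N^{-14\eps}$. The operators $L$, $q_i$ and $U_\alpha$ now act on the torus, with $p$ replaced by $p/\Lambda$. We put $U=\sum_\alpha U_\alpha$. All degrees below are bounded independently of $N$.

\subsection{Cluster Renormalization}

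\begin{proposition}\label{p1}
There is a log-polynomial $W$ on $\mathcal F_\Lambda$, with all terms of order $j\ge2$, whose coefficients $W_{j,i}$ have weight $O(\kappa^{2+j})$. They commute with complex conjugation and preserve all sectors. With $H_{\rm eff}=K+gU+W$, every unit vector $\psi$ in a window satisfies
\[
\|(LH-H_{\rm eff}L)\psi\|\lesssim N^{-M},\qquad 1-\|L\psi\|^2\lesssim N(a\Lambda)^2+N^{-M}=o(1).
\]
\end{proposition}
The proof is in Section \ref{sec:cl}. The operator $W$ need not be self-adjoint.

\subsection{Bogoliubov Transformation}
We restrict $\mathcal F_\Lambda$ to the sector $\bN$ and write $\tn{Y}=\|(\cK+1)^{-1/2}Y(\cK+1)^{-1/2}\|$.

\begin{proposition}\label{p2}
There is a skew-adjoint $\mathcal B$, with $\|\mathcal B\|\lesssim a\kappa^4$ and $P_0\mathcal BP_0=0$, such that in operator norm
\[
e^{-\mathcal B}H_{\rm eff}e^{\mathcal B}=\mathcal C+\cK+Z+Y+O(N^{-M}),\qquad Y=aY'+Y''.
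\]
Here $\mathcal C-e(\bN)$, $Z$ and $Y''$ are log-polynomials, $Y'$ is independent of $a$, and:
\begin{enumerate}
\item $\mathcal C-e(\bN)$ is a real scalar, with terms of order $j\ge2$. Its coefficients $\mathcal C_{j,i}$ are $O(\kappa^{5+j})$ and depend on the sector only through the $\mu_\sigma$.
\item $Z$ commutes with $\cK$, $\|Z_{1,0}\|\lesssim\kappa^2$ and $\|Z_{j,i}\|\lesssim\kappa^{3+j}$.
\item $Y'P_0=P_0Y'=0$ and $\tn{Y'}\lesssim\kappa^2$.
\item $P_0Y''P_0=0$, $\tn{Y''_{1,0}}\lesssim\kappa^{3/2}$ and $\tn{Y''_{j,i}}\lesssim\kappa^{5/2+j}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p3}
Let $\omega\le\omega_0$ be an eigenvalue of $\cK$, and $P=P_\omega$. There are operators $\mathsf X=P\mathsf XP^\perp$, with $\|\mathsf X\|\lesssim\tn Y$, and $\mathsf H$ on $\Ran P$ such that
\[
(P+\mathsf X)(\mathcal C+\cK+Z+Y)=\mathsf H(P+\mathsf X).
\]
For every $J\ge3$,
\begin{equation}\label{tail}
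\mathsf H=E^{(0)}+\omega+\sum_{j=1}^J\sum_{i<j}\mathsf H_{j,i}a^j(\ln a)^i+O\big(\kappa^{-1}(\rho\kappa^{\frac52})^{J+1}\big),
\end{equation}
with $\|\mathsf H_{j,i}\|\lesssim\kappa^{\max\{5+j,\,5j/2-1\}}$. If $\omega=0$, then moreover
\begin{equation}\label{scalar}
\|a\mathsf H_{1,0}-E^{(1)}\|\lesssim a\kappa^2,\qquad\|\mathsf H_{j,i}-\mathcal C_{j,i}\|\lesssim\kappa^{3+j}\quad(j=2,3).
\end{equation}
\end{proposition}
Both propositions are proved in Section \ref{sec:bog}.

\section{Proof of the Main Theorems}\label{sec:main}

\subsection{On the First Three Coefficients}
We will identify the coefficients by letting $a\to0$ in a fixed sector. No uniformity is needed for this. For small $a$, $P_0$ maps the span of the lowest $\operatorname{rank}P_0$ eigenvectors of $H$ almost isometrically onto $\Ran P_0$. Define $\mathsf G(a)$ by $\mathsf GP_0\psi=P_0H\psi$ on this span.

\begin{lemma}\label{fixed}
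For a fixed sector and a fixed smooth $v$, as $a\to0$,
\[
\mathsf G=E^{(0)}+g\mathsf U_1+g^2\mathsf U_2+O(a^3).
\]
For a closed shell, $E_1=E^{(0)}+E^{(1)}+E^{(2)}+E^{(3)}+o(a^3)$.
\end{lemma}

\begin{proof}
Let $\psi$ be one of these eigenvectors, with eigenvalue $E^{(0)}+z$. Then $z=O(a)$. We work in the space of distinguishable particles and put $\mathsf R=1_{\cK\ne0}(\cK-z)^{-1}$. Let $A_\alpha(y)$ be the restriction to $x_i=X+y/2$, $x_j=X-y/2$. Put $A(y)=(A_\alpha(y))_\alpha$ and $A=A(0)$. Then $\mathcal U=A^*A$ and $V=a\mathcal A^*\mathcal A$, where $(\mathcal A\psi)(y)=v^{1/2}(y)A(ay)\psi$. From $\psi=P_0\psi-\mathsf RV\psi$ we get
\begin{equation}\label{BS}
zP_0\psi=F P_0\psi,\qquad F=aP_0\mathcal A^*S_a\mathcal AP_0,\qquad S_a=(1+a\mathcal A\mathsf R\mathcal A^*)^{-1}.
\end{equation}
The negative part of $\mathsf R$ involves only finitely many plane waves, so $\|S_a\|\le2$ for small $a$.

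Write $A(y)\mathsf RA(y')^*=(8\pi|y-y'|)^{-1}+\mathsf m(y,y')$. A diagonal entry of the left side is a Fourier multiplier $\sum_ke^{ik(y-y')}(2|k|^2-\lambda)^{-1}$. Here the relative momentum $k$ runs over a shifted lattice with finitely many points removed, and $\lambda$ depends on $z$ and the other momenta. By elliptic regularity, near the origin this sum is $\cos(\sqrt{\lambda/2}\,|y-y'|)/(8\pi|y-y'|)$ plus a smooth function. An off-diagonal entry maps a plane wave to an orthogonal series with smooth coefficients of size $O(|k|^{-2})$.

So on trigonometric polynomials, $\mathsf m(y,y')$ is strongly continuous. Its matrix elements are $C^2$, apart from the diagonal term $-\lambda|y-y'|/32\pi$. Put $\mathsf m=\mathsf m(0,0)$. Then $\partial_z\mathsf m=A\mathsf R^2A^*$, and convolution with the heat kernel shows that
\begin{equation}\label{mreg}
\mathsf m=\lim_{t\downarrow0}(A\mathsf Re^{-t\cK}A^*-c_t).
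\end{equation}

Let $S=(1+v^{1/2}(-2\Delta)^{-1}v^{1/2})^{-1}$, and let $\mathsf M$ be the operator with kernel $v^{1/2}(y)\mathsf m(ay,ay')v^{1/2}(y')$. Then $S_a^{-1}=S^{-1}+a\mathsf M$. Hence $S_a\to S$ strongly, and
\[
S_a=S-aS\mathsf MS+a^2S\mathsf MS_a\mathsf MS .
\]
We insert this in \eqref{BS} and expand the factors $e^{iaky}$ in $\mathcal AP_0$. We use $Sv^{1/2}=v^{1/2}f$ and $Sv^{1/2}y=v^{1/2}yf_1$, together with $\int vf=8\pi\mathfrak a_0$ and $\int vy_1^2f_1=8\pi\mathfrak a_1^3$. Terms that are odd in $y$ or $y'$ vanish. Between plane waves in $\Ran P_0$ we have $|k|=|k'|$ and $\lambda=2|k|^2+z$. The result is
\begin{equation}\label{F}
F=P_0\Big(g\,\mathcal U-g^2A^*\mathsf mA+g^3(\mathsf mA)^*\mathsf mA+a^3\sum_\alpha\mathsf s_\alpha\Big)P_0+o(a^3).
\end{equation}
Here $\mathsf s_\alpha$ is the pair interaction with matrix elements $8\pi\mathfrak a_1^3\,k\cdot k'+c|k|^2$, and
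\[
c=\frac1{16\pi}\iint(vf)(y)\,|y-y'|\,(vf)(y')-\frac13\int|y|^2vf .
\]
We have $c=8\pi\mathfrak b$. Indeed, $u(t)=tf(t)$ satisfies $vf=2u''/t$ and $u(t)=t-\mathfrak a_0+\int(s-t)_+u''(s)\,ds$. With these, both sides become
\[
8\pi\iint_{t<s}\Big(ts^2+\frac{t^3}3\Big)u''(t)u''(s)\,dt\,ds-\frac{8\pi}3\int s^3u''(s)\,ds .
\]
Now \eqref{BS}--\eqref{F} prove the first claim, including the existence of $\mathsf U_2$.

For a closed shell, let $\Omega$ be the Slater determinant and put
\[
\psi_t=\cK^{-1}e^{-t\cK}(1-P_0)\,\mathcal U\Omega=\sum_{\sigma<\nu}\sum_{p,q,p',q'}D^{\sigma\nu}e^{-t/D^{\sigma\nu}}a^*_{p',\sigma}a_{p,\sigma}a^*_{q',\nu}a_{q,\nu}\Omega .
\]
We solve \eqref{BS} for $z$. The coefficient of $g^2$ is the limit of $-\langle\Omega,\mathcal U(\psi_t-c_t\Omega)\rangle$. The coefficient of $g^3$ is the limit of
\[
\langle\psi_t-c_t\Omega,\mathcal U(\psi_t-c_t\Omega)\rangle-\langle\Omega,\mathcal U\Omega\rangle\|\psi_t\|^2 .
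\]
By the definition of $\zeta_0$ and dominated convergence, $\sum_{p',q'}D^{\sigma\nu}e^{-t/D^{\sigma\nu}}-c_t\to\Gamma^{\sigma\nu}_{pq}$. This gives $E^{(2)}$.

For $g^3$, write $\mathcal U=\sum_{\sigma<\nu}\int\varrho_\sigma\varrho_\nu$ with densities $\varrho_\sigma=N_\sigma+\varrho^{\rm p}_\sigma-\varrho^{\rm h}_\sigma+\varrho^+_\sigma+\varrho^-_\sigma$. The four operators count particles, count holes, create a particle-hole pair and annihilate one. The constants $N_\sigma$ cancel the last term above, because $\psi_t$ has as many particles as holes. The product $\varrho^{\rm p}\varrho^{\rm p}$, together with the terms containing $c_t$, gives the sum of $\Gamma^2$ in \eqref{E3}. The products $\varrho^{\rm h}\varrho^{\rm h}$, $-\varrho^{\rm p}\varrho^{\rm h}$ and $\varrho^+\varrho^-$ give the next three sums, in this order. All other products change the number of holes. Finally, the expectation of $a^3\sum_\alpha\mathsf s_\alpha$ in $\Omega$ is the last line of \eqref{E3}.
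\end{proof}

\subsection{Location of the Spectrum}
Let the sector be admissible. Put
\[
\eta=\|Z\|+\tn Y+N^{-M}\lesssim\rho\kappa^2+\rho^2\kappa^5+N^{-M}\lesssim N^{\frac53-2\beta+11\eps}=o(1).
\]
We also have $|\mathcal C-e(\bN)|\lesssim\rho^2\kappa^7=o(N^{2/3})$. So every eigenvector with eigenvalue $\mathcal C+\zeta$, where $\zeta\le\omega_0+2$, lies in a window. For a unit vector $\psi$ in a window, let $\varphi=e^{-\mathcal B}L\psi$. Propositions \ref{p1} and \ref{p2} give $\|\varphi\|=1-o(1)$ and
\begin{equation}\label{inter}
(\mathcal C+\cK+Z+Y)\varphi=e^{-\mathcal B}LH\psi+O(N^{-M}).
\end{equation}
For an eigenvector as above, let $d=\dist(\zeta,\operatorname{spec}\cK)$. Then
\[
\min(d,1)\|(\cK+1)^{\frac12}\varphi\|\lesssim\|(\cK+1)^{-\frac12}(\cK-\zeta)\varphi\|\lesssim\eta\|(\cK+1)^{\frac12}\varphi\|,
\]
and hence $d\lesssim\eta$. In particular $E_1\ge\mathcal C-1\ge e(\bN)-N^{2/3}$. By induction on $|\bN|$, all sectors with $|\bN|\le N$ are admissible.

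Let $\omega\le\omega_0$ be an eigenvalue of $\cK$. We have shown that $\mathcal C+\omega\pm1$ are not eigenvalues of $H$ for any $a\in(0,N^{-\beta}]$. The eigenvalues and $\mathcal C$ are continuous in $a$, and tend to their free values as $a\to0$. So the window of $[\mathcal C+\omega-1,\mathcal C+\omega+1]$ contains exactly those $E_l$ with $E_l^{\rm free}=E^{(0)}+\omega$, and they are within $O(\eta)$ of $\mathcal C+\omega$. As $\eps$ can be taken arbitrarily small, this proves Theorem \ref{core2}(1).

For a unit vector $\psi$ in this window, \eqref{inter} gives $\|P_\omega^\perp\varphi\|\lesssim\eta$. So $\mathsf S=(P_\omega+\mathsf X)e^{-\mathcal B}L$ changes norms by a factor $1+o(1)$, and it maps the window bijectively onto $\Ran P_\omega$. By \eqref{inter} and Proposition \ref{p3},
\begin{equation}\label{sim}
\mathsf SH\mathsf S^{-1}=\mathsf H+O(N^{-M}).
\end{equation}
Together with \eqref{tail} for large $J$, this proves Theorem \ref{core2}(3).

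\subsection{Proof of Theorem \ref{core}}
The coefficients $\mathsf H_{j,i}$ depend on $N$, but the eigenvalues do not. We exploit this by increasing $N$ in a fixed sector. We use the following consequence of linear independence: if a log-polynomial of bounded degree is $O(\delta)$ on $[a_*/2,a_*]$, with $a_*$ small, then its coefficients of order $j$ are $O(\delta a_*^{-j}|\ln a_*|^j)$.

For a closed shell and $\omega=0$, \eqref{sim} reads $E_1=\mathsf H+O(N^{-M})$. Truncate \eqref{tail} so that its remainder is $O(N^{-M})$, and compare $N$ with $N'\in[N,2N]$ at $a_*=1/(2N)$. The coefficients of order $j$ differ by $O(N^{j+1-M})$. For $j\le M/2$, they therefore converge as $N\to\infty$ to limits $\mathcal E_{j,i}$, and $|\mathcal E_{j,i}-\mathsf H_{j,i}|\lesssim N^{j+1-M}$. Hence, for $3\le J\le M/2$,
\begin{equation}\label{can}
E_1=E^{(0)}+\sum_{j=1}^J\sum_{i<j}\mathcal E_{j,i}a^j(\ln a)^i+O\big(N^{J+1-M}+\kappa^{-1}(\rho\kappa^{\frac52})^{J+1}\big).
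\end{equation}
With $N=1/a$ the remainder is $O(a^{J/9})$. So for $j<M/20$, the $\mathcal E_{j,i}$ are the coefficients of the asymptotic expansion of $E_1$ as $a\to0$. They are real and do not depend on $\beta,\eps,M$. By Lemma \ref{fixed}, the terms of order $j\le3$ are $E^{(j)}$. Taking $M$ large and $\eps$ small in \eqref{can} gives \eqref{main}. The bounds on the coefficients follow from Proposition \ref{p3}.

\subsection{Open Shells}
Let $\omega=0$, and first take $a\asymp N^{-20}$. Then $\|\mathcal B\|$, $\eta$ and $\|\mathsf H-E^{(0)}\|$ are $O(N^{-17})$, and so is $\|P_0^\perp L\psi\|$ for unit vectors of the lowest window. Since $P_0\mathcal BP_0=0$ and $\mathsf XP_0=0$, we have $\mathsf S=(1+O(N^{-34}))P_0$ on this window. By \eqref{sim},
\[
\mathsf G(a)=E^{(0)}+a\mathsf H_{1,0}+a^2(\mathsf H_{2,0}+\mathsf H_{2,1}\ln a)+O(N^{-51}).
\]
The left side does not depend on $N$. Comparing $N$ with $2N$ as before, $\mathsf H_{1,0}$ and $\mathsf H_{2,i}$ are within $O(N^{-30})$ and $O(N^{-10})$ of limits. With these limits the last formula holds up to $o(a^2)$. Lemma \ref{fixed} therefore identifies their contribution as $g\mathsf U_1+g^2\mathsf U_2$.

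The closed shell $(\#B_F^\sigma)_\sigma$ has the same $\mu_\sigma$ as $\bN$, and thus the same $\mathcal C_{j,i}$. Apply \eqref{scalar} to both sectors. For $j=2,3$, it shows that $\mathsf H_{j,i}$ is within $O(\kappa^{3+j})$ of the scalar $\mathcal E_{j,i}$ of that closed shell. This gives the formula for $\lambda_l$ in Theorem \ref{core2}(2). For all $a\le N^{-\beta}$, it also gives, by \eqref{tail} and \eqref{sim},
\[
\|\mathsf SH-\mathsf A\mathsf S\|\lesssim\delta:=\rho^3\kappa^6+\rho^4\kappa^9+N^{-10}\lesssim N^{3-4\beta+19\eps},
\]
where $\mathsf A=E^{(0)}+g\mathsf U_1+g^2\mathsf U_2+E^{(3)}$.

We conclude as in \cite{BDK}. Write $\mathsf S=\mathsf P\mathsf V$ with $\mathsf P\ge\frac12$ and $\mathsf V$ unitary, and put $\mathsf Y=\mathsf VH\mathsf V^*-\mathsf A$. Multiplying the last bound by $\mathsf V^*$ and adding the adjoint gives $\|\mathsf P\mathsf Y+\mathsf Y\mathsf P\|\lesssim\delta$. Evaluating this on the eigenvectors of $\mathsf Y$ gives $\|\mathsf Y\|\lesssim\delta$. The min-max principle now proves Theorem \ref{core2}(2).

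\subsection{General Potentials}
For bounded $v$, choose smooth potentials $v_n$ in our class with $v_n\to v$ in $L^2$. The forms then converge relative to the $H^1$ norm, so the eigenvalues and $\mathfrak a_0,\mathfrak a_1,\mathfrak b$ converge. For general $v$, take $v_n=\min(v,n)$. The min-max values converge by monotone convergence and the compactness of $H^1\subset L^2$.

All bounds in the two theorems are uniform in the potential. For a fixed sector and fixed $N$, we can thus pass to a subsequence along which the coefficients $\mathcal E_{j,i}$ and $\mathsf H_{j,i}$ converge. For each $a$, the matrices $\mathsf S$ converge along a further subsequence. All statements pass to the limit. This completes the proof of Theorems \ref{core} and \ref{core2}.\qed

\section{Cluster Renormalization}\label{sec:cl}

We prove Proposition \ref{p1}. Fix an integer $n_0\ge(M+5)/\eps$ and let $r=N^{\eps/(3n_0)}/\Lambda$. Then
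\begin{equation}\label{r}
Nr^3\le N^{-2\eps},\qquad(\Lambda r)^{3n_0}=N^\eps .
\end{equation}
Choose $s$ with $(\Lambda r)^{-s}+(N^{-\beta}\Lambda)^s\le N^{-M-5}$. For a set $I\supset\alpha$ of at most $n_0$ particles, take $\mathcal J^\alpha$ from Lemma \ref{ope} with range $a\Lambda$. Let $\mathcal J_I^\alpha$ act on $x_I$ by the kernel $\Lambda^{2+3|I|}\mathcal J^\alpha(\Lambda x,\Lambda y)$. We apply it to periodic functions, and evaluate it only where $x_I$ has diameter $O(r)$, using a lift to $\R^{3|I|}$ of the same diameter.

Let $S_i=S_i(x)$ be the set of particles within distance $10(n_0+1)r$ of $x_i$. We say that $i$ is \emph{crowded} if $|S_i|>n_0$. If $i\in S$ and $|S|\le n_0$, there is a smallest $l\in\{1,\dots,n_0\}$ for which the shell $10lr<|x-x_i|\le10(l+1)r$ contains no particle of $S$. Let $I(S)$ consist of the particles of $S$ within distance $10lr$ of $x_i$. For $\alpha=\{i,j\}\subset S$ define
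\[
w_{ij,S}=1(S\subset S_i)\sum_{\alpha\subset S'\subset S}(-1)^{|S\setminus S'|}\sum_{\alpha\subset I\subset S'}1(I(S')=I)\,\mathcal J_I^\alpha,\qquad w_{ij}=\sum_{|S|\le n_0}w_{ij,S}.
\]
The operator $w_{ij,S}$ involves only the particles in $S$. By M\"obius inversion, where $i$ is not crowded, $w_{ij}$ equals $\mathcal J^\alpha_{I(S_i)}$ if $j\in I(S_i)$, and $0$ otherwise. We let $W$ be the compression of $\frac12\sum_{i\ne j}w_{ij}$ to $\mathcal F_\Lambda$.

\step{Analysis of the weights.} Consider a term of order $j$ with $|S|=n$. In second quantization it is a superposition of vertices, each made of $2n$ translated fields with $\hat\phi=1$. Each such vertex has weight $O(\Lambda^{3(n-1)})$. The relative positions in $S$ range over a volume $O(r^{3(n-1)})$. After expanding $\ln(a\Lambda)=\ln a+\ln\Lambda$, the kernel of a coefficient has integral $O(\Lambda^{2+j}\ln^jN)$ in $y$. By \eqref{r}, the total weight is $O(\Lambda^{2+j}N^\eps\ln^jN)=O(\kappa^{2+j})$. All kernels are real and independent of spin.

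Since $L$ commutes with $K$ and maps into $\mathcal F_\Lambda$, the first estimate of the proposition follows once we show
\begin{equation}\label{goal}
\|(Lv_\alpha-gU_\alpha L-w_{ij}L)\psi\|\lesssim N^{-M-2}.
\end{equation}
All kernels here decay rapidly on the scale $1/\Lambda$, and $\Lambda r$ is a positive power of $N$. So, by Lemma \ref{dens}, $Lv_\alpha\psi$ and $U_\alpha L\psi$ are smaller than any power of $N$ where $|x_i-x_j|>10r$.

\step{Analysis of crowded configurations.} Let $\varphi$ be one of $Lv_\alpha\psi$, $gU_\alpha L\psi$ and $w_{ij,S}L\psi$, with $S=\alpha$ in the first two cases. By Lemma \ref{dens}, $u_\varphi(x_{S''})\lesssim\Lambda^2\mathfrak u_{|S''|}$ for every $S''\supset S$ of bounded size. By Cauchy--Schwarz, pointwise,
\[
|w_{ij}L\psi|^2\lesssim|S_i|^{n_0}\sum_S|w_{ij,S}L\psi|^2 .
\]
If $i$ is crowded and $S\subset S_i$, then $|S_i|^{n_0}$ is at most a constant times the number of sets $S''$ with $S\subset S''\subset S_i$ and $n_0<|S''|\le2n_0$. Hence the squared norm of the crowded part of \eqref{goal} is bounded, up to a negligible error, by
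\begin{equation}\label{crowd}
C\Lambda^4\sum_{n_0<n\le2n_0}\binom{|\bN|}n\mathfrak u_n^2\,r^{3(n-1)}\lesssim\Lambda^4N(Nr^3)^{n_0}\lesssim N^{-2M-4}.
\end{equation}

\step{Analysis of isolated clusters.} Suppose that $i$ is not crowded and $I(S_i)=I$, with $|I|=n$. Then $I$ has diameter $O(r)$, and its distance from all other particles exceeds $10r$. These configurations are covered by $O(r^{-3})$ regions
\[
\mathcal O=\{|x_I-X|<r/2,\ \ |x_k-X_l|>9r\text{ for all }l\in I,\ k\notin I\}.
\]
Let $\iota$ be the indicator of $|x_k-X_l|>5r$ for all such $k,l$. Let $\theta$ be the cut-off of Lemma \ref{ope} around $X$, with radius $r$.

On $\mathcal O$, replacing $\psi$ by $\theta\iota\psi$ changes $Lv_\alpha\psi$, $U_\alpha L\psi$, $\mathcal J_I^\alpha L\psi$ and $q_i\psi$ by less than any power of $N$. For $\theta$, this follows from the decay of the kernels and Lemma \ref{dens}. For $\iota$, decompose $1-\iota$ according to the first particle $k$ that violates the condition. The factor $\chi_k$ of $L$ must then move this particle by at least $4r$, and the other factors are contractions.

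By Lemma \ref{cold}, $\iota\psi/(Cr^{3n/2}\mathfrak u_n)$ satisfies, after rescaling, the hypothesis of Lemma \ref{ope} with $\ell=\Lambda r$. For $\alpha\subset I$ we get
\begin{align*}
\|1_{\mathcal O}(Lv_\alpha-gU_\alpha L-\mathcal J^\alpha_IL)\theta\iota\psi\|&\lesssim\Lambda^2N^{-M-5}r^{3n/2}\mathfrak u_n,\\
\|1_{\mathcal O}\,q_i\theta\iota\psi\|&\lesssim(a\Lambda+N^{-M-5})r^{3n/2}\mathfrak u_n .
\end{align*}
We sum the squares over $I$ and $X$, using
\[
\sum_{n\le n_0}\binom{|\bN|}n\mathfrak u_n^2\,r^{3n-3}\lesssim N .
\]
The first bound completes the proof of \eqref{goal}. The second bound, with the argument of \eqref{crowd} applied to $q_i\psi$, gives $\sum_i\|q_i\psi\|^2\lesssim N(a\Lambda)^2+N^{-M}$. Since $1-L^2\le\sum_iq_i^2$, Proposition \ref{p1} follows.\qed

\section{Bogoliubov Transformation}\label{sec:bog}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $e=|p|^2-\mu_\sigma\in4\pi^2\mathbb Z$. Put $c_{p,\sigma}=a_{p,\sigma}$ if $e>0$, and $c_{p,\sigma}=a^*_{p,\sigma}$ if $e<0$. The modes with $e=0$ form the \emph{shell}. On the sector, $\cK=\sum_{e\ne0}|e|c^*c$, and we use this formula on all of $\mathcal F_\Lambda$. An integer $n\ge1$ has $O(n^{1/2+\delta})$ representations as a sum of three squares, for every $\delta>0$. So each value of $e$ belongs to at most $\mathfrak n\lesssim\Lambda N^{\eps/2}$ modes. In particular,
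\begin{equation}\label{count}
\mathfrak n\ln^4N\lesssim\kappa,\qquad\sum_{e\ne0}|e|^{-1}\lesssim\kappa,\qquad\int_0^1\sum_{p,\sigma}\exp(-2t|e|)\,dt\lesssim\kappa .
\end{equation}

We have $U=\sum_{\sigma<\nu}\int\varrho_\sigma\varrho_\nu$, where $\varrho_\sigma=\phi_\sigma^*\phi_\sigma$ and $\hat\phi_\sigma(p)=\chi(|p|/\Lambda)$. Write $\varrho_\sigma=\#B_F^\sigma+\tilde\varrho_\sigma$. Then $\tilde\varrho_\sigma$ is normal ordered in the $c$'s. On the sector,
\begin{equation}\label{split}
U=\sum_{\sigma<\nu}\big(N_\sigma N_\nu-n_\sigma n_\nu\big)+U_{\rm H}+U_0+U_++U_+^*+U_{\rm mix},
\end{equation}
where $n_\sigma=N_\sigma-\#B^\sigma_F\le\mathfrak n$ and
\[
U_{\rm H}=-\sum_{\sigma\ne\nu}\#B_F^\nu\sum_p\big(1-\chi(|p|/\Lambda)^2\big)a^*_{p,\sigma}a_{p,\sigma}.
\]
The last four terms of \eqref{split} decompose $\sum_{\sigma<\nu}\int\tilde\varrho_\sigma\tilde\varrho_\nu$. The term $U_0$ has only shell operators. The term $U_+$ has at least one $c^*$ and no $c$. The term $U_{\rm mix}$ has at least one of each.

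\step{Analysis of $U_{\rm H}$ and $U_{\rm mix}$.} Clearly $\pm U_{\rm H}\lesssim N\Lambda^{-2}\cK$. In $U_{\rm mix}$, split the fields outside the shell into dyadic pieces $c_t(x)$ with $t\le|e|<2t$. Then
\[
\|c_t(x)\|^2\lesssim\mathfrak nt,\qquad\int\|c_t(x)\psi\|^2dx\le t^{-1}\langle\psi,\cK\psi\rangle,
\]
and shell fields have squared norm at most $\mathfrak n$. In each product, put the $c^*$ with the largest scale $t$ on the left, and the $c$ with the largest scale $t'$ on the right. The product of the two remaining factors has norm $O(\mathfrak n\max(t,t'))$. Since $\max(t,t')/\sqrt{tt'}\lesssim\Lambda$, summing over scales gives
\[
|\langle\varphi,U_{\rm mix}\psi\rangle|\lesssim\mathfrak n\Lambda\ln^4N\,\|\cK^{\frac12}\varphi\|\|\cK^{\frac12}\psi\|.
\]
Thus $Y'=8\pi\mathfrak a_0(U_{\rm H}+U_{\rm mix})$ satisfies (3). Here and below we use $\mathfrak a_0\le1$.

\step{The generator.} Let $U_+(t)=e^{-t\cK}U_+e^{t\cK}$, in which every $c^*$ is multiplied by $\exp(-t|e|)$. Put
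\[
\mathcal B=g\int_0^1\big(U_+(t)^*-U_+(t)\big)dt .
\]
Then
\[
[\cK,\mathcal B]=g\big(U_+(1)+U_+(1)^*-U_+-U_+^*\big).
\]
The operator $\mathcal B$ preserves the sectors, and $P_0\mathcal BP_0=0$. By \eqref{count} it has weight $O(a\kappa)$, so $\|\mathcal B\|\lesssim a\kappa^4$. Both $gU$ and $[\cK,\mathcal B]$ have weight $O(a\kappa^3)$.

Expand $e^{-\mathcal B}(\cK+gU+W)e^{\mathcal B}$ in iterated commutators by Taylor's formula. By unitarity and Lemma \ref{tree}, the remainder with $J$ commutators has norm $O(\kappa^5(\rho\kappa)^J)$. This is $O(N^{-M})$ for a fixed large $J$. The terms $U_+$ and $U_+^*$ cancel. Apart from $\cK$, $aY'$ and the constant in \eqref{split}, what remains is a log-polynomial $X$ on $\mathcal F_\Lambda$. It depends on the sector only through the $\mu_\sigma$. Its first coefficient is
\[
X_{1,0}=8\pi\mathfrak a_0\big(U_0+U_+(1)+U_+(1)^*\big),
\]
which has weight $O(\kappa)$. By Lemma \ref{tree},
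\[
\Lip X_{1,0}\lesssim\kappa,\qquad\Lip X_{j,i}\lesssim\kappa^{2+j},\qquad\|X_{j,i}\|\lesssim\kappa^{5+j}.
\]

\step{Conclusion.} Let $\Omega_-$ be the Slater determinant of the balls $B_F^\sigma$, and put $\mathcal C_{j,i}=\langle\Omega_-,X_{j,i}\Omega_-\rangle$. This number vanishes for $j=1$. It is real, because $X$ commutes with complex conjugation and $\Omega_-$ is real up to a phase. Let $\mathbb E$ be the partial expectation of Lemma \ref{tele} over all modes outside the shell. Define
\[
Y''=X-\mathbb EX,\qquad Z=\mathbb EX-\langle\Omega_-,X\Omega_-\rangle-g\sum_{\sigma<\nu}n_\sigma n_\nu .
\]
Both preserve the sector. By \eqref{count} and Cauchy--Schwarz, $\sum_{e\ne0}\|c\psi\|\lesssim\kappa^{1/2}\|\cK^{1/2}\psi\|$. So Lemma \ref{tele} gives $P_0Y''P_0=0$ and $\tn{Y''_{j,i}}\lesssim\kappa^{1/2}\Lip X_{j,i}$, which is (4). The operator $Z$ involves only the $O(\kappa)$ shell modes, so it commutes with $\cK$. Applying Lemma \ref{tele} to these modes gives (2).
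\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Treat $a$ and $b$ as independent complex variables, with $\rho\le c\kappa^{-5/2}$. Let $A=Z+Y$. By Proposition \ref{p2}, $\tn Y\lesssim\kappa^{-1/2}$ and $\tn A\lesssim c^2+\kappa^{-1/2}$. The required identity is equivalent to
\[
\mathsf H=\mathcal C+\omega+PAP+\mathsf XYP
\]
together with
\[
\mathsf X=\big(-PY-\mathsf XA+(PAP+\mathsf XYP)\mathsf X\big)P^\perp(\cK-\omega)^{-1}.
\]
The spectrum of $\cK$ lies in $4\pi^2\mathbb Z$. So for small $c$, the last map is a contraction near $0$ in the norm $\|\mathsf X(\cK+1)^{1/2}\|$. Its fixed point is analytic in $(a,b)$, vanishes at $a=0$, and has norm $O(\tn{PY})$. Therefore
\[
\|\mathsf XYP\|\lesssim\tn{PY}\,\tn{YP}\lesssim\kappa^{-1}.
\]
By Cauchy's estimates, the coefficients of order $j$ of $\mathsf XYP$ are $O(\kappa^{5j/2-1})$, and its Taylor remainder is as in \eqref{tail}. The term $\mathcal C+PAP$ is a polynomial with coefficients $O(\kappa^{5+j})$, and $5+j\le\frac{5j}2-1$ for $j\ge4$. This proves \eqref{tail} and the bounds on $\mathsf H_{j,i}$.

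If $\omega=0$, then $PYP=0$, $PY=PY''$ and $YP=Y''P$. On the smaller polydisc $\rho\le\kappa^{-3}$ we have $\tn{Y''}\lesssim\kappa^{-3/2}$. Hence the coefficients of order $j$ of $\mathsf XYP$ are $O(\kappa^{3j-3})$. Together with the bounds on $Z$, this gives \eqref{scalar}.
\end{proof}

\end{document}
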